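\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\TTT}{\mathbb{T}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\charac}{\mathrm{char}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\no}{$\nexists$\textsf{PSC}}
\newcommand{\yes}{$\exists$\textsf{PSC}}

\title[A simple proof of the torsion obstruction]{A Simple Proof of the Torsion Obstruction\\ to Positive Scalar Curvature}
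\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the Gromov--Hanke obstruction to positive scalar curvature on tor-$\ell/\F$-enlargeable manifolds. All the geometry is contained in one $\mu$-bubble statement. The classification of $3$-manifolds of positive scalar curvature and the theory of groups with periodic cohomology are replaced by elementary arguments with trees and Poincar\'e duality.
\end{abstract}

\maketitle

\section{Introduction}

Thomas Schick \cite{Sch} found that torsion in the homology of the fundamental group can obstruct positive scalar curvature. As in \cite{GH}, we call a manifold \yes{} or \no{} according to whether or not it carries a metric of positive scalar curvature. Schick's argument follows the Schoen--Yau descent \cite{SY79} down to a surface, which is then a union of spheres and cannot support a non-zero product of $1$-dimensional cohomology classes, whatever the coefficients. Gromov and Hanke \cite[Theorem 4.3]{GH} extended this obstruction to manifolds with an enlargeability property and, in odd characteristic, to products of three classes.

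Their proof embeds a toric band in a sphere, applies the $\frac{2\pi}{n}$-inequality, and continues with minimal hypersurfaces and conformal changes. The hardest case ends in dimension $3$, where they invoke
\begin{enumerate}[label=$\triangleright$]
\item the Kneser--Milnor decomposition of $3$-manifolds,
\item the theorem that \yes-$3$-manifolds have no aspherical summands,
\item the classification of finite $p$-groups with periodic cohomology.
\end{enumerate}

In this note we prove their result in full, see Theorem \ref{thm:main}, without these tools. Apart from textbook material we quote only the existence of smooth $\mu$-bubbles, which also underlies the $\frac{2\pi}{n}$-inequality. It shows that every compact set lies in a slightly larger domain whose boundary inherits a curvature bound, see Proposition \ref{prop:cut}. Repeating this step performs the whole descent. The same step shows that in dimension $3$ the fundamental group acts on a tree with finite stabilizers, and that these stabilizers have $\dim H^1\le 1$. Triple products then vanish by a Mayer--Vietoris sequence, see Proposition \ref{prop:three}.

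The techniques are borrowed, and our contribution is the shorter route through them. Descent with weights goes back to \cite{GL,SY17}, and its combination with $\mu$-bubbles to \cite{Gr,Zhu,CL}. Virtual freeness of fundamental groups has been deduced from metric estimates in \cite{RW} and \cite[Section 3.10]{Gr}, using the Stallings--Dunwoody theory of ends. In \cite{GH} this appears as one way to exclude aspherical summands. Here we build the tree directly and compute the cup product on it, so that no summands are needed. Recently, Bi--Zhu \cite{BZ} and Jia \cite{Jia} have treated enlargeable and Schoen--Yau--Schick manifolds in all dimensions by a singular descent. Their main theorems do not concern products of three torsion classes.

An appendix contains a complete proof of the combinatorial fact that produces the tree.

\section{$\F$-torality and admissible manifolds}

Let $\SSS^k$ be the unit sphere with a base point $\infty$, and let $X$ be an oriented $m$-manifold. A smooth map $f\colon X\to\SSS^k$ is \emph{compactly supported} if it equals $\infty$ outside a compact set. Its \emph{fibre class}
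\[
[f]:=[f^{-1}(s)]\in H_{m-k}(X;\Z)
\]
does not depend on the regular value $s\ne\infty$.

\begin{Definition}[{\cite[Definitions 2.1 and 2.3]{GH}}]
Let $\F$ be a field. A class $h\in H_\ell(X;\F)$ is \emph{$\F$-toral} if $\langle c_1\cup\dots\cup c_\ell,h\rangle\neq0$ for some $c_1,\dots,c_\ell\in H^1(X;\F)$. For $\ell=0$ the condition is $h\neq0$. A closed oriented manifold is \emph{$\F$-toral} if its fundamental class is, and \emph{$\F$-atoral} otherwise.

A closed oriented Riemannian $n$-manifold $V$ is \emph{tor-$\ell/\F$-enlargeable} if for every $\varepsilon>0$ some Riemannian covering $\bar V$ admits a compactly supported smooth $\varepsilon$-Lipschitz map $f\colon\bar V\to\SSS^{n-\ell}$ such that the image of $[f]$ in $H_\ell(\bar V;\F)$ is $\F$-toral. Since $V$ is closed, the choice of metric is immaterial.
\end{Definition}

The curvature bound that passes to hypersurfaces involves Perelman's weighted scalar curvature \cite{Per}. Our sign convention is $\Delta=\operatorname{div}\nabla$.

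\begin{Definition}
A complete oriented Riemannian $m$-manifold $X$ without boundary, possibly disconnected or empty, is \emph{admissible} if there is a smooth function $\varphi$ on $X$ with
\[
\Sc_\varphi(X):=\Sc(X)-2\Delta\varphi-|\nabla\varphi|^2\ \ge\ m .
\]
\end{Definition}

Coverings and components of admissible manifolds are admissible. A closed oriented manifold of positive scalar curvature becomes admissible after scaling, with $\varphi=0$.

We quote the following existence and regularity result from \cite[Proposition 12]{CL}, see also \cite[Section 5.1]{Gr} and \cite[Proposition 2.1]{Zhu}. It has no curvature hypothesis.

\begin{Theorem}\label{thm:bubble}
Let $W$ be a compact connected Riemannian manifold of dimension $2\le m\le7$ whose boundary components are divided into two non-empty parts $\partial_\pm W$. Let $\varphi$ be smooth on $W$, let $\mu$ be smooth on the interior with $\mu\to\pm\infty$ at $\partial_\pm W$, and let $\Omega_0$ be a collar of $\partial_+W$. Among the sets $\Omega$ of finite perimeter which agree with $\Omega_0$ near $\partial W$, the functional
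\[
\int_{\partial\Omega}e^\varphi-\int_W(\chi_\Omega-\chi_{\Omega_0})\,\mu\, e^\varphi
\]
has a minimizer for which $\partial\Omega$ is a closed smooth hypersurface. Here $\partial\Omega$ denotes the (reduced) boundary in the interior of $W$.
\end{Theorem}

\begin{Proposition}\label{prop:cut}
Let $X$ be admissible of dimension $2\le m\le7$ and let $K\subset X$ be compact. Then there is a compact smooth domain $\Omega$ with
\[
K\subset\operatorname{int}\Omega,\qquad \Omega\subset\{x\in X\mid d(x,K)<7\},
\]
such that $\partial\Omega$, with the induced metric, is admissible.
\end{Proposition}

\begin{proof}
Since $7>2\pi$, by slightly shrinking, shifting and smoothing $\min\{d(\cdot,K),7\}$ we find a smooth function $u$ with $|\nabla u|\le1$, with $u<0$ on $K$, with $u>2\pi$ where $d(\cdot,K)\ge7$, and with $0$ and $2\pi$ as regular values. By completeness, $\{u\le2\pi\}$ is compact. On the interior of $W=u^{-1}[0,2\pi]$ put $\mu=\cot(u/2)$, so that
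\begin{equation}\label{eq:mu}
\mu^2-2|\nabla\mu|\ge-1.
\end{equation}
Apply Theorem \ref{thm:bubble} to each component of $W$ which meets both $\{u=0\}$ and $\{u=2\pi\}$. Let $\Omega$ be the union of $\{u\le0\}$, the minimizers, and the components of $W$ which miss $\{u=2\pi\}$. It remains to see that $\Sigma=\partial\Omega$ is admissible. The computation is standard, compare \cite[Section 3]{CL} and \cite[Section 2.2]{BZ}.

Let $\nu$ be the outer unit normal, $\II$ the second fundamental form and $H=\operatorname{div}_\Sigma\nu$. The first variation gives $H+\partial_\nu\varphi=\mu$. By the second variation, the operator
\[
Lv=-\Delta_\Sigma v-\langle\nabla_\Sigma\varphi,\nabla_\Sigma v\rangle-Qv,\qquad
Q=|\II|^2+\Ric(\nu,\nu)-\nabla^2\varphi(\nu,\nu)+\partial_\nu\mu,
\]
is non-negative on $L^2(\Sigma,e^\varphi)$. Taking a first eigenfunction on each component, we get $v>0$ with $Lv\ge0$. For $\psi=\varphi+\log v$ this yields
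\[
\Sc_\psi(\Sigma)=\Sc_\varphi(\Sigma)+2Q+2\,\frac{Lv}{v}+|\nabla_\Sigma\log v|^2\ \ge\ \Sc_\varphi(\Sigma)+2Q .
\]
Now insert the identities
\begin{gather*}
\Sc(\Sigma)=\Sc(X)-2\Ric(\nu,\nu)+H^2-|\II|^2,\\
\Delta_\Sigma\varphi=\Delta\varphi-\nabla^2\varphi(\nu,\nu)-H\partial_\nu\varphi,\qquad
|\nabla_\Sigma\varphi|^2=|\nabla\varphi|^2-(\partial_\nu\varphi)^2.
\end{gather*}
Together with \eqref{eq:mu}, they give
\[
\Sc_\psi(\Sigma)\ge\Sc_\varphi(X)+|\II|^2+(H+\partial_\nu\varphi)^2+2\partial_\nu\mu
\ge m+\mu^2-2|\nabla\mu|\ge m-1.\qedhere
\]
\end{proof}

\begin{Corollary}\label{cor:low}
Closed admissible $1$-manifolds are empty. Each component of a closed admissible surface is a sphere of diameter less than $7$.
\end{Corollary}

\begin{proof}
On a component $\Sigma$ of either kind of manifold, $\int_\Sigma\Sc\ge\int_\Sigma\Sc_\varphi>0$. This is impossible for a circle, and by Gauss--Bonnet it forces a surface to be a sphere. In the latter case apply Proposition \ref{prop:cut} to a point $K\subset\Sigma$. The admissible $1$-manifold $\partial\Omega$ is empty, so $\Omega=\Sigma$.
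\end{proof}

\section{Atorality of admissible $3$-manifolds}

The aim of this section is the following.

\begin{Proposition}\label{prop:three}
If $\charac(\F)\ne2$, then every closed connected admissible $3$-manifold $M$ is $\F$-atoral.
\end{Proposition}

We need one fact about a finitely generated group $G$. Fix a Cayley graph, with edges $\{x,xt\}$ for $t$ in a finite generating set. A subset $A\subset G$ is a \emph{cut} if the set $\delta A$ of edges joining $A$ to $A^*:=G\setminus A$ is finite. It \emph{separates} two elements if it contains exactly one of them. The next statement is proved in Appendix \ref{app}.

\begin{Proposition}\label{prop:tree}
Let $\mathscr C$ be a finite set of cuts. For $x\in G$, let $\sep(x)$ be the number of $g\in G$ such that $gC$ separates $1$ from $x$ for some $C\in\mathscr C$. If $\sep(x)\to\infty$ as $x$ leaves all finite subsets of $G$, then $G$ acts on a tree without inversions and with finite stabilizers.
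\end{Proposition}

From now on let $M$ be as in Proposition \ref{prop:three}, let $G=\pi_1(M)$, and let $\tilde M$ be the universal cover.

\begin{Lemma}\label{lem:acts}
The group $G$ acts on a tree without inversions and with finite stabilizers.
\end{Lemma}

\begin{proof}
Fix $o\in\tilde M$, write $B_r$ for the closed $r$-ball around $o$, and put $R=7+\diam M$. Let $\mathscr C$ consist of all sets $\{x\in G\mid xo\in U\}$, where $U$ is a component of the complement of a compact subset of $B_R$. If an edge $\{x,xt\}$ leaves such a set, then a shortest path from $xo$ to $xto$ meets $B_R$, so $d(o,xo)\le R+d(o,to)$. Only finitely many edges satisfy this, and $\delta A$ determines $A$ up to complement. Hence $\mathscr C$ is a finite set of cuts.

Let $x\in G$ and $0\le r\le d(o,xo)-7$. Proposition \ref{prop:cut} for $K=B_r$ gives a surface $\partial\Omega\subset B_{r+7}\setminus B_r$ which a generic path from $o$ to $xo$ crosses an odd number of times. The same is true of some component $S$ of $\partial\Omega$. As $\tilde M$ is simply connected, $S$ separates $o$ from $xo$. Choose $g\in G$ with $d(go,S)\le\diam M$. Since $\diam S<7$ by Corollary \ref{cor:low}, we have
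\[
g^{-1}S\subset B_R\qquad\text{and}\qquad |d(o,go)-r|\le R .
\]
By the first property, a cut in $g\mathscr C$ separates $1$ from $x$. By the second, the radii $r=0,3R,6R,\dots$ give distinct elements $g$. Thus $\sep(x)\ge(d(o,xo)-7)/(3R)$, and Proposition \ref{prop:tree} applies.
\end{proof}

\begin{Lemma}\label{lem:finite}
Let $\charac(\F)\neq2$ and let $P<G$ be finite. Then $\dim H^1(P;\F)\le1$. In particular, the product of any two classes in $H^1(P;\F)$ vanishes.
\end{Lemma}

\begin{proof}
Classes of degree $1$ square to zero, so the second claim follows from the first. Since $H^1(P;\F)=\operatorname{Hom}(P,\F)$, it suffices to treat $\F=\F_p$ with $p$ odd. Let $P$ be a counterexample of least order. Restriction to the kernel of a non-zero homomorphism $P\to\F_p$ kills only the multiples of that homomorphism. By minimality, $H^1(P;\F_p)$ therefore has dimension exactly $2$. Let $a,b$ be a basis.

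In $X=\tilde M/P$, apply Proposition \ref{prop:cut} to a finite union $K$ of based loops generating $\pi_1(X)=P$. Let $\Omega$ be the component of the resulting domain which contains $K$. Its boundary consists of spheres, so $\pi_1(\Omega)\to P$ is injective by van Kampen's theorem, and it is onto by the choice of $K$. Capping off the spheres gives a closed oriented $3$-manifold $N$ with $\pi_1(N)=P$.

Now $a,b$ is a basis of $H^1(N;\F_p)$, and $a\cup b$ has zero product with both $a$ and $b$. By Poincar\'e duality, $a\cup b$ vanishes in $H^2(N;\F_p)$, hence in its subspace $H^2(P;\F_p)$. This means that there is a function $z\colon P\to\F_p$ with\footnote{That is, $(a,b)$ lifts to the Heisenberg group. This reading of a vanishing cup product is classical, see \cite{Dw}.}
\[
z(xy)=z(x)+z(y)+a(x)b(y)\qquad\text{for all }x,y\in P.
\]
In particular, $(b,z)\colon\ker a\to\F_p^2$ is a homomorphism. Choose $x,y\in P$ on which $(a,b)$ takes the values $(1,0)$ and $(0,1)$, and write $xy=wyx$. Then $a(w)=b(w)=0$ and $z(w)=z(xy)-z(yx)=1$. So the images of $y,w\in\ker a$ span $\F_p^2$, and $\ker a$ is a smaller counterexample, a contradiction.
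\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
Let $T$ be the tree from Lemma \ref{lem:acts}. Its simplicial cochains form an exact sequence of $G$-modules $0\to\F\to C^0(T;\F)\to C^1(T;\F)\to0$. By Shapiro's lemma, the associated long exact sequence contains the segment
\[
\prod_e H^{k-1}(G_e;\F)\xrightarrow{\ \partial\ }H^k(G;\F)\xrightarrow{\ \mathrm{res}\ }\prod_vH^k(G_v;\F).
\]
Here $G_e$ and $G_v$ are the stabilizers of orbit representatives of edges and vertices, and the maps commute with right multiplication by $H^*(G;\F)$, see \cite[Sections III.6 and V.3]{Br}.

Let $a,b,c\in H^1(G;\F)=H^1(M;\F)$. Lemma \ref{lem:finite} for the groups $G_v$ shows that $a\cup b=\partial y$ for some $y\in\prod_eH^1(G_e;\F)$. Lemma \ref{lem:finite} for the groups $G_e$ shows that $y\cup c=0$. Hence $a\cup b\cup c=\partial(y\cup c)=0$ in $H^3(G;\F)$, and so also in $H^3(M;\F)$.
\end{proof}

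\section{The torsion \yes-obstruction}

We descend from a sphere to its equator, one dimension at a time. Each hypersurface keeps its induced metric, so Lipschitz bounds survive.

\begin{Proposition}\label{prop:descent}
Let $X$ be admissible of dimension $2\le m\le7$, let $0\le k\le m$, and let $f\colon X\to\SSS^k$ be smooth and compactly supported with $|df|\le2^{-k}/7$. Then $[f]$ is represented by a closed admissible submanifold. If $m-k\le1$, then $[f]=0$.
\end{Proposition}

\begin{proof}
We use induction on $k$. For $k=0$, the fibre is a compact union of components of $X$, and the second claim is vacuous.

Let $k\ge1$. Choose a regular value $s$ with $d(s,\infty)>\pi/2$ and put $\theta=d(s,\cdot)$. The projection $\rho\colon\SSS^k\setminus\{\pm s\}\to\SSS^{k-1}$ along meridians onto the equator $\{\theta=\pi/2\}$ satisfies $|d\rho|\le1/\sin\theta$. Apply Proposition \ref{prop:cut} to the compact set $K=\{\theta\circ f\le\pi/2\}$. Then $\theta\circ f<\pi/2+1$ on $\Omega$, and $\theta\circ f>\pi/2$ on $\partial\Omega$. Since $\cos1>1/2$, the map
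\[
f'=\rho\circ f\colon\ \partial\Omega\to\SSS^{k-1}
\]
satisfies $|df'|\le2^{-(k-1)}/7$.

Let $e\in\SSS^{k-1}$ be a regular value both of $f'$ and of $\rho\circ f$ on $\Omega\setminus f^{-1}(s)$, different from the base point. The preimage in $\Omega$ of the meridian from $s$ through $e$ to $-s$ is a compact oriented bordism between $f^{-1}(s)$ and $(f')^{-1}(e)$. Hence the inclusion $\partial\Omega\subset X$ sends $[f']$ to $\pm[f]$.

If $m=2$, then $\partial\Omega$ is empty by Corollary \ref{cor:low}, so $[f]=0$. If $m\ge3$, both claims follow from the induction hypothesis for $f'$.
\end{proof}

We can now prove the theorem of Gromov and Hanke.

\begin{Theorem}[{\cite[Theorem 4.3]{GH}}]\label{thm:main}
For $0\le\ell\le n\le7$, a closed orientable tor-$\ell/\F$-enlargeable $n$-manifold $V$ is \no{} in each of the following cases:
\begin{enumerate}[label=$\triangleright$]
\item $\charac(\F)=0$,
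\item $\charac(\F)=2$ and $\ell\le2$,
\item $\charac(\F)>2$ and $\ell\le3$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Suppose that $V$ is \yes. Then $n\ge2$, and $V$ has an admissible metric. Choose a covering $\bar V$ and a compactly supported map $f\colon\bar V\to\SSS^{n-\ell}$ with $|df|\le2^{-n}/7$ and $\F$-toral fibre class. Since $[f]\neq0$, Proposition \ref{prop:descent} shows that $\ell\ge2$ and that $[f]$ is represented by a closed admissible $\ell$-manifold. Restricting the classes $c_i$, we see that one of its components $\Sigma$ is $\F$-toral.

If $\ell=2$, this contradicts Corollary \ref{cor:low}. If $\ell=3$, then $\charac(\F)\ne2$, and it contradicts Proposition \ref{prop:three}.

If $\ell\ge4$, then $\charac(\F)=0$ and $H^1(\Sigma;\F)=H^1(\Sigma;\Z)\otimes\F$. By multilinearity, $[\Sigma]$ is detected by a product of integral classes, and these define a smooth map $\Sigma\to\TTT^\ell$ of non-zero degree. On the induced $\Z^\ell$-covering it lifts to a proper Lipschitz map $\hat\Sigma\to\R^\ell$ of the same degree. Compose the lift with multiplication by a small positive constant and with a fixed compactly supported smooth map $\R^\ell\to\SSS^\ell$ of degree one. The result is compactly supported, has arbitrarily small differential, and has non-zero fibre class. This contradicts Proposition \ref{prop:descent} with $k=m=\ell$.
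\end{proof}

\begin{Remark}\quad
\begin{enumerate}[(a)]
\item The bound $n\le7$ enters only through Theorem \ref{thm:bubble}.
\item In Proposition \ref{prop:three}, the hypothesis $\charac(\F)\neq2$ serves only to make classes of degree $1$ square to zero. As noted in \cite{GH}, the example $\R P^3$ shows that it is needed.
\item The case $\ell\ge4$ in odd characteristic is \cite[Conjecture 4.6]{GH}. Our argument does not reach it, because Lemmas \ref{lem:acts} and \ref{lem:finite} need $\partial\Omega$ to be a surface.
\end{enumerate}
\end{Remark}

\appendix
\section{Trees from cuts}\label{app}

We prove Proposition \ref{prop:tree} by known methods. Lemma \ref{lem:thin} is a form of the Dicks--Dunwoody theorem \cite[II.2.20]{DD}. Its proof uses a variant of Bergman's norm \cite{Be}, in the manner of Bowditch and Dunwoody as presented by Dicks \cite{Di}, and a counting argument of Thomassen--Woess \cite{TW}. The tree is Dunwoody's structure tree \cite{Du}.

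The cuts form a $G$-invariant Boolean algebra. For disjoint cuts $A,B$, let $\langle A,B\rangle$ be the sequence whose $k$th term, $k\ge1$, is the number of pairs in $A\times B$ at word distance $k$. These numbers are finite, since every path from $A$ to $B$ uses an edge of $\delta A$. We add sequences termwise and order them lexicographically. Thus $\langle A,B\rangle>0$ if $A$ and $B$ are non-empty.

The \emph{norm} of a cut is $\|A\|=\langle A,A^*\rangle$. Its first term is $|\delta A|$. A cut $A\neq\varnothing,G$ is \emph{thin} if it does not lie in the Boolean algebra generated by the cuts of smaller norm. Translates and complements of thin cuts are thin.

\begin{Lemma}\label{lem:thin}\quad
\begin{enumerate}[(a)]
\item Any two thin cuts $A,B$ are \emph{nested}: one of the sets $E_1=A\cap B$, $E_2=A\cap B^*$, $E_3=A^*\cap B$, $E_4=A^*\cap B^*$ is empty.
\item The thin cuts generate the Boolean algebra of all cuts.
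\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Suppose that no $E_i$ is empty. Passing to complements, assume that $E_1$ has the least norm of the four. Counting pairs gives
\[
\|A\|+\|B\|=\|E_2\|+\|E_3\|+2\langle E_1,E_4\rangle>\|E_2\|+\|E_3\| .
\]
So $\|E_2\|<\|A\|$ or $\|E_3\|<\|B\|$. In the first case $A=E_1\cup E_2$ is not thin, and in the second $B=E_1\cup E_3$ is not thin.

(b) A \emph{bond} in a connected graph is a minimal set of edges whose removal disconnects it. Call a cut $A$ \emph{tight} if $\delta A$ is a bond. If $A\ne\varnothing,G$ is not tight, there is a cut $B$ with $\varnothing\ne\delta B\subsetneq\delta A$. Then $A$ is the symmetric difference of $B$ and $A\mathbin{\triangle}B$, which both have fewer boundary edges. Hence every cut is a Boolean combination of tight cuts of at most the same norm.

In any connected graph, an edge $e$ lies in only finitely many bonds of size $k$. This is clear for $k=1$. If $e$ lies in a bond of size $k>1$, then the graph without $e$ is connected, and we fix a path in it joining the ends of $e$. Deleting $e$ from any such bond leaves a bond of size $k-1$ in the smaller graph, which contains an edge of this path. So the assertion follows by induction on $k$.

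Consequently, for each $k$ there are only finitely many $G$-orbits of tight cuts with $|\delta A|=k$, and the norms of tight cuts are well ordered. A tight cut is either thin or a Boolean combination of tight cuts of smaller norm. Induction on the norm proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tree}]
By Lemma \ref{lem:thin}\,(b), $\mathscr C$ lies in the Boolean algebra generated by a finite set $\mathscr A$ of thin cuts, which we take to be closed under complements. Put $\mathscr N=G\mathscr A$. For $A\in\mathscr A$, a given edge lies in $g\,\delta A$ for only finitely many $g$. Hence $A$ has finite stabilizer, and the number
\[
D(x)=\#\{A\in\mathscr N\mid 1\in A,\ x\notin A\}
\]
is finite. If a cut in $g\mathscr C$ separates $1$ from $x$, then so does a cut in $g\mathscr A$. Therefore $\sep(x)\le D(x)\sum_{A\in\mathscr A}|\mathrm{Stab}(A)|$, and $D(x)\to\infty$ as $x$ leaves all finite sets.

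For $x\in G$ let $v_x=\{A\in\mathscr N\mid x\in A\}$. Define a graph $T$ whose vertices are the subsets $v\subset\mathscr N$ such that
\begin{enumerate}[label=$\triangleright$]
\item $v$ contains exactly one cut from each pair $\{A,A^*\}\subset\mathscr N$,
\item any two cuts in $v$ intersect,
\item $v$ differs from $v_1$ in only finitely many pairs.
\end{enumerate}
Two vertices which differ in exactly one pair are joined by an edge, labelled by that pair. Each $v_x$ is a vertex, and $G$ acts on $T$ with $gv_1=v_g$.

The graph $T$ is connected. Indeed, given vertices $v\ne v'$, let $A$ be minimal under inclusion in the finite set $v\setminus v'$. A cut $B\in v$ with $B\subset A$ misses $A^*\in v'$, so it lies in $v\setminus v'$ and equals $A$. Thus replacing $A$ by $A^*$ turns $v$ into a neighbouring vertex which differs from $v'$ in fewer pairs.

The graph $T$ has no cycles. Indeed, a cut which belongs to both ends of an edge labelled $\{A,A^*\}$ meets both $A$ and $A^*$. By Lemma \ref{lem:thin}\,(a), at most one cut from each pair does so. Hence an edge is determined by its label, whereas a cycle would use each of its labels at least twice.

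So $T$ is a tree. If $g$ fixes a point $q\in T$, then $D(g)\le d_T(v_1,gv_1)\le2\,d_T(v_1,q)$, which leaves only finitely many $g$. Finally, subdividing each edge removes inversions.
\end{proof}

\end{document}
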